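\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\go}{\omega}
\newcommand{\tgo}{\tilde\omega}
\newcommand{\gl}{\lambda}
\newcommand{\tgl}{\tilde\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\oZ}{\overline Z}
\newcommand{\cc}{\mathsf c}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Self-avoiding copolymers with adsorption]{Self-avoiding copolymers
with adsorption: regularity of the localized phase}
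\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a self-avoiding walk on $\Z^d$ whose monomers carry quenched random
charges and interact with two solvents and with the flat interface between
them. For directed polymers, Giacomin and Toninelli proved that the free energy
is infinitely differentiable in the localized phase. Their argument rests on a
renewal property that the self-avoiding walk does not have.

For $d=2$ we prove that the quenched free energy of the self-avoiding model is
infinitely differentiable, and that height correlations decay exponentially, in
the entire localized phase. For $d\ge3$ we prove that sequence disorder excludes
first order transitions: the free energy is continuously differentiable inside
the localized phase and across its boundary, provided the supports of the
charges have accumulation points. The localized chain is ballistic for $d=2$ and
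sub-ballistic along the interface for $d\ge3$. We also bound the finite-size
corrections to the free energy and prove a central limit theorem. None of the
results is perturbative.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Copolymers, interfaces and excluded volume}
A chain made of a disordered sequence of monomers can bind to the interface
between two solvents. It may do so because the interface attracts some of the
monomers, or because staying close to the interface lets many monomers reach the
solvent they prefer. The mathematical theory of this phenomenon has been built
mostly for \emph{directed} chains, whose returns to the interface form a renewal
process. In that setting Giacomin and Toninelli \cite{GT} showed that the
localized region is a single thermodynamic phase, in which correlations decay
exponentially and the free energy is $C^\infty$.

A real polymer can turn back, and it has to avoid the whole of its past. The
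standard lattice description of this constraint is the self-avoiding walk, and
the corresponding copolymer model is reviewed in \cite{SW}. It is known to have a
localized phase. The question addressed here is whether there can be further
phase transitions inside that phase.

\subsection{The model}
Let $d\ge2$ and let $S=(S_0,\dots,S_N)$ be a nearest-neighbor self-avoiding walk
on $\Z^d$. We write $X_n$ for the first coordinate of $S_n$ and $Y_n$ for the
last one, the \emph{height}. The first $d-1$ directions are \emph{horizontal},
and the interface is the hyperplane of height zero. Set
\[
\sigma_n=\sign(Y_n)\in\{-1,0,1\},\qquad \delta_n=\ind_{\{Y_n=0\}} .
\]
A time $n$ with $\delta_n=1$ is a \emph{contact}. For
$v=(\gl,h,\tgl,\tilde h)\in\R^4$ the energy is
\begin{equation}\label{eq:H}
H_N(S)=\sum_{n=1}^N\Big[(\gl\go_n+h)\,\sigma_n+(\tgl\tgo_n+\tilde h)\,\delta_n\Big].
\end{equation}
The partition function $Z_N$ is the sum of $e^{H_N(S)}$ over all $N$-step
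self-avoiding walks with $S_0=0$. The associated Gibbs measure is $\bP_{N,\go}$,
with expectation $\bE_{N,\go}$. This is the Hamiltonian of \cite{GT}, written so
as to be linear in $v$.

The charges $(\go_n,\tgo_n)_{n\ge1}$ are IID pairs with law $\bbP$. Both
components are centered and have variance one. They need not be independent of
each other unless we say so. As in \cite{GT}, we assume that there is a constant
$C$ such that, for every $N$ and every convex $1$-Lipschitz function $g$ of the
first $N$ pairs,
\begin{equation}\label{eq:conc}
\bbP\big(|g-\bbE g|\ge t\big)\le C e^{-t^2/C},\qquad t\ge0 .
\end{equation}
This holds for bounded charges and for Gaussian ones \cite{Le}. The two-letter
model of \cite{MCW,MW} corresponds to a two-valued $\go_n$ with $\tgo_n=\go_n$.

\subsection{Free energy and phase diagram}
Let $\cc_N$ be the number of $N$-step self-avoiding walks from the origin, and
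let $\mu=\lim_N\cc_N^{1/N}$. The quenched free energy
\[
f(v)=\lim_{N\to\infty}\frac1N\log Z_N
\]
exists almost surely and in $L^1(\bbP)$, and it is deterministic and convex. This
is known (see \cite{SW}), and it also follows from Section~\ref{sec:not}. Walks
that stay in one solvent give $f(v)\ge\log\mu+|h|$. The \emph{localized phase} is
the open set
\[
\cL=\{v:\ f(v)>\log\mu+|h|\}.
\]

\subsection{Discussion of the model and of earlier work}
The directed copolymer was introduced in \cite{GHLO}. Its localized phase was
studied in \cite{Si,AZ,BidH,GT}, and the smoothing of its transition by disorder
was proved in \cite{GTs}. The regularity theorem of \cite{GT} has since been
adapted to partially directed paths \cite{dHP}, sharpened to a Gevrey estimate
for pinning models \cite{GZ}, and extended to correlated Gaussian charges
\cite{GLZ}. In all these works the excursions of the free chain are independent.

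Adsorption of the homogeneous self-avoiding walk goes back to \cite{HTW}. With
random charges, the existence of the free energy and of the localization
transition, and bounds on the phase boundary, are due to \cite{OTW,MCW,MW}.
Numerical studies can be found in \cite{CW,JSW}. We know of no earlier result on
the regularity of the quenched free energy in $\cL$ beyond what follows from
convexity.

There are three obstacles. First, a contact does not decouple the past from the
future. Second, one may not insert or delete steps, as is usual in the surgery of
self-avoiding walks, because this shifts all later charges. Third, for $d\ge3$
the localized chain is expected to behave like a self-avoiding walk in dimension
$d-1$, so no renewal structure should be available at any length scale.

Several of our tools have well-known origins. We use the unfolding of Hammersley
and Welsh \cite{HW} and the counting principle behind Kesten's pattern theorem
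\cite{Ke}. Section~\ref{sec:plane} establishes a quenched counterpart of the mass
gap of Ornstein--Zernike theory \cite{CC,Io}. From there to smoothness we follow
the two-replica strategy of \cite{GT} and the cumulant estimate of \cite{vDKP}.
Section~\ref{sec:sub} extends the sub-ballisticity theorem of Duminil-Copin and
Hammond \cite{DH} to the disordered interacting model; a quantitative version for
the uniform walk is in \cite{APPP}. The idea of gaining entropy by turning long
portions of the walk comes from \cite{DH}, but our construction needs neither
renewal points nor diamond points. Hutchcroft \cite{Hu} observed that
sub-ballisticity improves the Hammersley--Welsh bound. Finally,
Section~\ref{sec:diff} is an Imry--Ma argument \cite{IM} in the spirit of
Aizenman and Wehr \cite{AW}.

\section{Main results}

\subsection{Smoothness and decay of correlations in the plane}

\begin{theorem}\label{th:smooth}
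If $d=2$, then $f$ is infinitely differentiable in $\cL$.
\end{theorem}

This is a consequence of the following mixing estimate.

\begin{theorem}\label{th:decay}
Let $d=2$ and $v\in\cL$. There are $C,c>0$, which can be chosen locally uniformly
in $v$, with the following property. If $1\le a\le b\le N$, if $\Phi$ is a bounded
function of $(Y_1,\dots,Y_a)$ and if $\Psi$ is a bounded function of
$(Y_b,\dots,Y_N)$, then
\[
\bbE\,\big|\bE_{N,\go}(\Phi\Psi)-\bE_{N,\go}(\Phi)\,\bE_{N,\go}(\Psi)\big|
\le C\,\|\Phi\|_\infty\|\Psi\|_\infty\,e^{-c(b-a)} .
\]
\end{theorem}

\subsection{Absence of first order transitions in higher dimension}

\begin{theorem}\label{th:C1}
Let $d\ge3$ and let $\go$ and $\tgo$ be independent.
\begin{enumerate}
\item If the support of $\go_1$ has an accumulation point in $\R$, then
$\partial_\gl f$ and $\partial_h f$ exist at every $v$ with $\gl\ne0$.
\item If the support of $\tgo_1$ has an accumulation point in $\R$, then
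$\partial_{\tgl} f$ and $\partial_{\tilde h} f$ exist at every $v$ with
$\tgl\ne0$.
\end{enumerate}
In particular, if both conditions hold, then $f$ is $C^1$ on $\{\gl\tgl\ne0\}$.
\end{theorem}

The condition on the support holds for every law that is not purely atomic. The
theorem applies in $\cL$ and on its boundary. It covers the pure copolymer
($\tgl=0$) and the pure adsorption model ($\gl=h=0$), each as a function of its
own two parameters. By the exponential Chebyshev inequality, wherever the
derivatives exist, $N^{-1}\sum_n\sigma_n\to\partial_hf$ and
$N^{-1}\sum_n\delta_n\to\partial_{\tilde h}f$ in $\bP_{N,\go}$-probability, for
almost every realization of the charges. Thus the fractions of monomers in each
solvent and on the interface satisfy a law of large numbers.

\begin{remark}
The restriction $\gl\neq0$ cannot simply be dropped. For $\gl=\tgl=0$ and
$\tilde h\le0$ one has $f=\log\mu+|h|$, which has a corner.
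\end{remark}

\begin{remark}
For $d\ge3$ we do not obtain higher derivatives, and Theorem~\ref{th:C1} does not
cover finitely supported charges. All the other results do cover them. For $d=2$
we say nothing about the boundary of $\cL$.
\end{remark}

\subsection{Path behavior}
For $d=2$, call a time $0<t<N$ a \emph{node} if it is a contact and $X_s\ne X_t$
for all $s\ne t$. The past and the future of a node lie on opposite sides of the
vertical line, or \emph{column}, through $S_t$.

\begin{theorem}\label{th:path}
\begin{enumerate}
\item Let $d=2$ and $v\in\cL$. There are $\rho,C,c>0$ such that, for
$1\le a\le b\le N$,
\[
\bbE\,\bP_{N,\go}(\text{no node in }[a,b])\le Ce^{-c(b-a)},\qquad
\bbE\,\bP_{N,\go}(|X_N|<\rho N)\le Ce^{-cN}.
\]
\item Let $d\ge3$ and $v\in\R^4$. For every $\eps>0$ there are $C,c>0$ such that
\[
\bbE\,\bP_{N,\go}\Big(\max_{n\le N}|X_n|\ge\eps N\Big)\le Ce^{-cN}.
\]
\end{enumerate}
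\end{theorem}

In particular, in the localized planar model the longest excursion and the
longest backtrack have length $O(\log N)$.

\subsection{Finite-size corrections and fluctuations}

\begin{theorem}\label{th:fs}
If $d=2$ and $v\in\cL$, then $\bbE\log Z_N=Nf(v)+O(1)$. If $d\ge3$, then
$\bbE\log Z_N=Nf(v)+o(\sqrt N)$ for every $v$.
\end{theorem}

\begin{theorem}\label{th:clt}
Let $d\ge2$, $v\in\cL$ and $\tgl\ne0$, and let $\go$ and $\tgo$ be independent.
Then $\Var(\log Z_N)$ is of order $N$, and
$(\log Z_N-\bbE\log Z_N)/\sqrt{\Var(\log Z_N)}$ converges in law to a standard
Gaussian variable.
\end{theorem}

\subsection{Notation}\label{sec:not}
Constants $C,c$ may change from line to line and may depend on $d$, $v$ and
$\bbP$. We set $\xi_n=1+|\go_n|+|\tgo_n|$. By \eqref{eq:conc}, $\xi_n$ has a
sub-Gaussian tail.

We code a walk by the \emph{word} whose $n$th letter is
$(S_n-S_{n-1},\sigma_n)$. Letters belong to a finite alphabet $\cA$. A word is
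\emph{admissible} if it codes a self-avoiding walk with an arbitrary starting
point, and $W_N$ is the set of admissible words of length $N$. Subwords of
admissible words are admissible. A word determines its walk up to translation,
and it determines the heights if it contains a contact. We often identify the
two.

Formula \eqref{eq:H} defines $H_N$ on $\cA^N$. On pairs of words we let $H_N$ be
the sum of the two energies, with the same charges. For $A\subset(\cA^N)^r$,
$r\in\{1,2\}$, set
\[
Z(A)=\sum_{w\in A}e^{H_N(w)},\qquad \oZ_N=Z(W_N).
\]
Such sets $A$ are always deterministic. If $A\neq\emptyset$, then $\log Z(A)$ is
a convex function of the charges with Lipschitz constant at most $C\sqrt N$, so
\eqref{eq:conc} applies to it. A double subscript, as in $\oZ_{s,t}$, means that
the words have length $t-s$ and use the charges at times $s+1,\dots,t$. The empty
word has weight one.

A \emph{bridge} is a self-avoiding walk with $Y_0=Y_N=0$ and $X_0<X_n\le X_N$ for
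$1\le n\le N$. Its \emph{span} is $T=X_N-X_0$. Let $B_N$ be the partition function
of bridges. Then
\[
B_N\le Z_N\le\oZ_N,\qquad B_{0,s}B_{s,N}\le B_N,\qquad
\oZ_N\le\oZ_{0,s}\oZ_{s,N}.
\]
Lemma~\ref{lem:unfold} in the appendix shows that
\begin{equation}\label{eq:HW}
\oZ_N\le e^{\Theta_N}\sum_{w\text{ bridge}}e^{4\sqrt{T(w)}+H_N(w)},
\qquad\text{with }\ \bbE\,\Theta_N=o(\sqrt N).
\end{equation}
Hence the three partition functions have the same free energy $f$, and
\begin{equation}\label{eq:sandwich}
\bbE\log B_N\le Nf\le\bbE\log\oZ_N .
\end{equation}
The admissible words without contacts have total weight
$\cc_N\sum_\pm\exp(\pm\sum_{n}(\gl\go_n+h))$, which grows at rate $\log\mu+|h|$.

\section{Negligible sets of trajectories}\label{sec:negl}

A sequence of sets $A_N\subset W_N^r$ is \emph{negligible} if
\[
\limsup_{N\to\infty}\frac1N\,\bbE\log Z(A_N)<rf .
\]
Thus $v\in\cL$ exactly when the words without contacts are negligible. The first
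lemma shows that negligible sets have exponentially small probability.

\begin{lemma}\label{lem:conc}
Let $a>0$ and let $A,A'\subset(\cA^N)^r$, with $A'\ne\emptyset$, satisfy
$\bbE\log Z(A)\le\bbE\log Z(A')-2aN$. Then
\[
\bbE\log\Big(1+e^{aN}\frac{Z(A)}{Z(A')}\Big)\le Ce^{-cN},\qquad
\bbE\min\Big(1,\frac{Z(A)}{Z(A')}\Big)\le Ce^{-cN},
\]
where $C$ and $c$ depend only on $a$, on $\bbP$ and on an upper bound for $|v|$.
\end{lemma}

\begin{proof}
We may assume $A\ne\emptyset$. The variable $V=aN+\log Z(A)-\log Z(A')$ has mean
at most $-aN$, and by \eqref{eq:conc} it has sub-Gaussian deviations on the scale
$\sqrt N$. Now use
$\log(1+e^V)\le e^{-aN/2}+(1+V_+)\ind_{\{V>-aN/2\}}$ and
$\min(1,x)\le2\log(1+x)$.
\end{proof}

Let $Q_N$ be probability laws on $W_N$, where $N$ runs through an infinite set.
We write $Q_N[\,\cdot\,]$ for expectation. We call $(Q_N)$ \emph{typical} if
$Q_N(A_N)\to0$ for every negligible sequence $(A_N)$, and if the expected
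frequency of each finite word converges. The limiting frequencies define a
shift-invariant law $\nu$ on $\cA^\Z$, the \emph{local limit}. It describes a
two-sided infinite self-avoiding walk. By the ergodic theorem the velocity
\[
u=\lim_{n\to\pm\infty}\frac{S_n-S_0}n
\]
exists $\nu$-almost surely. It may be random. For $D\subset W_n$, we write
$\nu(D)$ for the probability that the letters at times $1,\dots,n$ form a word of
$D$.

\begin{lemma}\label{lem:typ}
\begin{enumerate}
\item Suppose that $A_N\subset W_N^r$ is not negligible. Along a subsequence there
are laws $Q_N$ on $A_N$ whose marginals are typical, and such that
$Q_N(D_N)\to0$ for every negligible sequence $D_N\subset W_N^r$.
\item If $\nu$ is the local limit of a typical sequence and $D_n\subset W_n$ is
negligible, then $\nu(D_n)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a subsequence along which $N^{-1}\bbE\log Z(A_N)\to rf$, and set
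$Q_N(w)=\bbE[e^{H_N(w)}/Z(A_N)]$ for $w\in A_N$. By Lemma~\ref{lem:conc},
$Q_N(D_N)\to0$ for negligible $D_N$. If $D_N\subset W_N$ is negligible, so are
$D_N\times W_N$ and $W_N\times D_N$. The frequencies converge along a further
subsequence.

(2) Set $V_n=\oZ_n+e^{an}Z(D_n)$. For small $a>0$, Lemma~\ref{lem:conc} gives
$n^{-1}\bbE\log V_n\to f$. Fix $\eps>0$ and $n$. Let $A_N$ be the set of words in
$W_N$ that have at least $\eps N$ subwords in $D_n$, counted by position. There
are $n$ ways to cut a word into consecutive blocks of length $n$ and two shorter
end pieces. For a word of $A_N$, one of these ways gives at least $\eps N/n$
blocks in $D_n$. Hence $e^{a\eps N}Z(A_N)$ is at most a sum of $n$ terms, each of
which is a product of independent copies of $V_n$ and of two end factors. The law
of large numbers gives
\[
\limsup_{N\to\infty}\frac1N\bbE\log Z(A_N)\le\frac1n\bbE\log V_n-a\eps .
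\]
For large $n$ the right-hand side is smaller than $f$. Then $Q_N(A_N)\to0$, and
so $\nu(D_n)\le\eps$.
\end{proof}

The next lemma is our main way of proving that a set is negligible.

\begin{lemma}\label{lem:surg}
For all $\rho>0$ and $K\ge1$ there is $c>0$ with the following property. Let
$A_N,A'_N\subset(\cA^N)^r$. Suppose that each $w\in A_N$ has a family of at least
$\rho N$ ``sites'', and that each set $I$ of sites is assigned an element
$w^I\in A'_N$, in such a way that
\begin{enumerate}
\item[(i)] for each $w$, the map $I\mapsto w^I$ is injective;
\item[(ii)] $w$ and $w^I$ agree outside a set of times $U(w^I)$, which is a
function of $w^I$ alone and has at most $K|I|$ elements.
\end{enumerate}
Then $\bbE\log Z(A_N)\le\bbE\log Z(A'_N)-cN$ for all large $N$.
\end{lemma}

\begin{proof}
Let $\theta<\rho$ be small and use only sets $I$ of size
$k=\lfloor\theta N\rfloor$. Each $w$ has at least $(\rho/\theta)^k$ images. Each
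image comes from at most $|\cA|^{rKk}$ elements $w$. For every $y>0$,
\[
|H_N(w)-H_N(w^I)|\le C\max_{|U|\le Kk}\sum_{n\in U}\xi_n
\le CKky+C\sum_{n=1}^N(\xi_n-y)_+ .
\]
We can take $y$ of order $\sqrt{\log(1/\theta)}$ with
$\bbE(\xi_1-y)_+\le\theta$. Therefore
\[
\bbE\log Z(A_N)\le\bbE\log Z(A'_N)
-k\Big(\log\frac\rho\theta-CK\sqrt{\log(1/\theta)}\Big),
\]
and the bracket is positive when $\theta$ is small.
\end{proof}

Finally, given a linear form $\ell$, we call $i$ a \emph{past record} if
$\ell(S_s)<\ell(S_i)$ for all $s<i$, and we call $j$ a \emph{future record} if
$\ell(S_s)>\ell(S_j)$ for all $s>j$. If a two-sided walk has $\ell(u)>0$, then for
every $t$ it has a past record $i\le t$ and a future record $j\ge t$. A record of
a walk is also a record of every portion of the walk that contains it.

\section{Renewal structure in the plane}\label{sec:plane}

In this section $d=2$ and $v\in\cL$. The goal is the following mass gap.

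\begin{proposition}\label{pr:gap}
\begin{enumerate}
\item For some $\rho>0$, the words of $W_N$ with fewer than $\rho N$ nodes are
negligible.
\item The pairs in $W_N^2$ without a common node are negligible.
\end{enumerate}
\end{proposition}

We first show that local limits have nodes. We then show that almost no node of
the local limit is destroyed by a distant part of the walk. A \emph{link} is a
self-avoiding walk whose endpoints lie on the interface and whose other points lie
strictly between the columns of the endpoints. The portion of a walk between two
nodes is a link.

\begin{lemma}\label{lem:nodes}
If $\nu$ is the local limit of a typical sequence, then the two-sided walk has a
node $\nu$-almost surely.
\end{lemma}

\begin{proof}
Words without contacts are negligible. By Lemma~\ref{lem:typ}(2) and
stationarity, contacts occur with positive frequency $\nu$-almost surely. Hence
$Y_n/n\to0$. Distinct contacts lie in distinct columns, so the range of $X$ grows
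linearly and the horizontal velocity $u_1$ is nonzero. Suppose that the event
$\mathsf E=\{u_1>0,\text{ no node}\}$ has positive probability. The case $u_1<0$
is symmetric.

We use records for the first coordinate. Call $[i,j]$ an \emph{$M$-site} if $i$ is
a past record, $j$ is a future record, and
\[
|Y_i|+|Y_j|+2\le j-i\le M .
\]
On $\mathsf E$ such an interval exists for some $M$, because $Y_j/j\to0$. Let
$D_n\subset W_n$ be the set of words that have a contact, have no node in
$[n/4,3n/4]$, and have at least $\rho n$ disjoint $M$-sites in that interval. If
$u_1>0$ and $n$ is large, the columns visited during $[n/4,3n/4]$ are not visited
outside $[0,n]$. Together with the ergodic theorem, this gives
$\liminf_n\nu(D_n)>0$ for suitable $M$ and $\rho$. We reach a contradiction by
showing that $D_n$ is negligible.

For each $w\in D_n$ fix such a family of disjoint sites. Given a set $I$ of them,
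replace the walk on each $[i,j]\in I$ by the following path: $|Y_i|$ vertical
steps to the interface, then $j-i-|Y_i|-|Y_j|$ steps to the right, then $|Y_j|$
vertical steps to height $Y_j$. All other letters are kept. Everything before $i$
lies strictly to the left of the new path, and everything after $j$ lies strictly
to its right. Hence $w^I\in W_n$, and each modified site contains a node of
$w^I$. In particular the new path differs from the old one, which gives (i) of
Lemma~\ref{lem:surg}.

Let $t\in[n/4,3n/4]$ be a node of $w^I$ outside the modified sites. It is not a
node of $w$, so in $w$ we have $X_s=X_t$ for some $s\ne t$. The time $s$ cannot
belong to the same unmodified stretch as $t$. Thus there is $[i,j]\in I$ with
$t<i<s$ or $s<j<t$. In the first case $X_i-M\le X_s=X_t<X_i$, and in the second
$X_j<X_t=X_s\le X_j+M$. Each column contains at most one contact, so there are at
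most $2M|I|$ such $t$. Altogether $w^I$ has at most $4M|I|$ nodes in
$[n/4,3n/4]$. Condition (ii) holds with $U(w^I)$ the $M$-neighborhood of these
nodes. Lemma~\ref{lem:surg} with $A'_n=W_n$ shows that $D_n$ is negligible.
\end{proof}

We say that a time $s$ is \emph{$M$-framed} by a set of times if this set meets
both $[s-M,s-1]$ and $[s+1,s+M]$.

\begin{lemma}\label{lem:frame}
For every typical sequence,
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\frac1N\,
Q_N\big[\#\{0\le s\le N:\ s\text{ is not $M$-framed by nodes}\}\big]=0 .
\]
\end{lemma}

\begin{proof}
Call $t\in[n,N-n]$ an \emph{$n$-node} if it is a contact and $X_s\ne X_t$ for
$0<|s-t|\le n$. Call it \emph{false} if it is not a node. Let $\eta_M$ be the
$\nu$-probability that $0$ is not $M$-framed by nodes. By Lemma~\ref{lem:nodes}
and stationarity, $\eta_M\to0$. Being $M$-framed by $n$-nodes is a local property.
Hence, for each $n$, the expected fraction of times that are not $M$-framed by
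$n$-nodes is at most $\eta_M+o(1)$. Set
\[
\beta_n=\limsup_{N\to\infty}\frac1N\,Q_N[\#\{\text{false $n$-nodes}\}].
\]
The $\limsup$ in the statement is at most $\eta_M+2M\beta_n$ for every $n$. It is
therefore enough to prove that the nonincreasing sequence $\beta_n$ tends to zero.
Suppose that $\beta_n\ge4\beta>0$ for all $n$. Fix $M$ with $\eta_M\le\beta$, and
let $n\ge4M$ be even.

\smallskip\noindent\emph{Step 1: false $n$-nodes produce many sites.}
For each false $n$-node $t$ choose $s(t)\ne t$ with $X_{s(t)}=X_t$. Then
$|s(t)-t|>n$, the time $s(t)$ is not a contact, and $t\mapsto s(t)$ is injective.
Along a subsequence, the expected number of $t$ for which $s(t)$ is $M$-framed by
$n$-nodes is thus at least $2\beta N$. For such a $t$, the time $s(t)$ lies between
two consecutive $n$-nodes $a<b$ with $b-a\le2M$. The walk on $[a,b]$ is a link,
$t\notin[a,b]$, and $S_t$ lies on the interface strictly between $S_a$ and $S_b$.

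Call $[a,b]$ a \emph{site} if $a<b$ are consecutive $n$-nodes, $b-a\le2M$, and
some $n$-node $t\notin[a,b]$ has $S_t$ strictly between $S_a$ and $S_b$. A site
contains at most $2M$ of the times $s(t)$. So the expected number of sites is at
least $2\rho N$, where $\rho=\beta/(2M)$. Let $A_N$ be the set of words with at
least $\rho N$ sites. Then $Q_N(A_N)\ge\rho$ along a subsequence. Note that $\rho$
and $M$ do not depend on $n$.

\smallskip\noindent\emph{Step 2: surgery that violates self-avoidance.}
Let $[a,b]$ be a site and $T=|X_b-X_a|$. The link starts and ends with a
horizontal step and misses the point $S_t$, so $T\ge4$. The number
$q=(b-a-T)/2$ is a nonnegative integer. Replace the link by the following one,
which has the same length and the same endpoints: one horizontal step, $q$ steps
up, one horizontal step, $q$ steps down, and $T-2$ horizontal steps. The new link
visits every point of the interface between $S_a$ and $S_b$, and in particular
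$S_t$. Doing this at all sites of a set $I$ defines $w^I\in\cA^N$, and
$I\mapsto w^I$ is injective.

An $n$-node is never interior to a site, so the path $w^I$ is still at $S_t$ at
time $t$. Hence each modified site contains a time at which $w^I$ is at a multiply
visited point. At most $2M|I|$ times are interior to modified sites, and the
positions at all other times are distinct. So $w^I$ is at a multiply visited point
at no more than $4M|I|$ times. Condition (ii) of Lemma~\ref{lem:surg} holds with
$U(w^I)$ the $2M$-neighborhood of these times, and with $K=4M(4M+1)$.

\smallskip\noindent\emph{Step 3: the violations have long range.}
We claim that all subwords of $w^I$ of length $n/2$ are admissible. Let $p$ be
interior to a modified site $[a,b]$, and let $p'\notin[a,b]$ with
$|p-p'|\le n/2$. A new link occupies the same columns as the link it replaces.
Hence the column of $w^I$ at time $p'$ is visited by $w$ at some time in
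$[a-n,a]\cup[b,b+n]$. Since $a$ and $b$ are $n$-nodes, this column is not strictly
between $X_a$ and $X_b$, whereas the column at time $p$ is. So the two positions
differ. In all remaining cases the two positions belong to one new link or are
both unchanged. This proves the claim.

Let $A'_N$ be the set of words whose subwords of length $n/2$ are all admissible.
Cutting words into blocks of that length and applying Lemma~\ref{lem:surg}, we get
\[
\limsup_{N\to\infty}\frac1N\bbE\log Z(A_N)\le\frac2n\,\bbE\log\oZ_{n/2}-c ,
\]
with $c>0$ independent of $n$. For large $n$ the right-hand side is smaller than
$f$. Then $A_N$ is negligible, which contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gap}]
By Lemma~\ref{lem:frame}, under any typical sequence the expected number of nodes
is at least $3\beta N$ for some $\beta>0$ and all large $N$.

(1) If the claim fails, there are $N_1<N_2<\cdots$ such that the set $A_{N_j}$ of
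words with fewer than $N_j/j$ nodes satisfies
$\bbE\log Z(A_{N_j})\ge N_j(f-1/j)$. Lemma~\ref{lem:typ}(1) then gives a typical
sequence with vanishing density of nodes, a contradiction.

(2) Suppose that the pairs $(w,w')$ without a common node are not negligible, and
take $Q_N$ from Lemma~\ref{lem:typ}(1). Apply the remark above to $w$ and
Lemma~\ref{lem:frame} to $w'$. For some $\beta$ and $M$, the expected number of
nodes of $w$ that are $M$-framed by nodes of $w'$ is at least $2\beta N$. Call
$[a,b]$ a site if $a<b$ are consecutive nodes of $w'$, $b-a\le2M$, and $(a,b)$
contains a node of $w$. With $\rho=\beta/(2M)$, the set $A_N$ of pairs with no
common node and with at least $\rho N$ sites has $Q_N(A_N)\ge\rho$.

At each site of a set $I$, replace the link of $w'$ by the straight path along the
interface with the same length and direction. The resulting word is admissible.
All times in the modified sites become nodes, and the other nodes are unchanged.
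The common nodes of the new pair are therefore exactly the nodes of $w$ in the
modified sites. Lemma~\ref{lem:surg} applies with $A'_N=W_N^2$ and with $U$ the
$2M$-neighborhood of the common nodes. Hence $A_N$ is negligible, a contradiction.
\end{proof}

\section{Decay of correlations and smoothness}\label{sec:smooth}

We keep $d=2$ and $v\in\cL$. Let $G_N$ be the partition function of links with
$X_N>X_0$. Such a link is a bridge, and a bridge followed by a step to the right
is a link. Hence $N^{-1}\bbE\log G_N\to f$. Let $J_N$ be the total weight of the
pairs in $W_N^2$ without a common node. Proposition~\ref{pr:gap}(2) and
Lemma~\ref{lem:conc} give
\begin{equation}\label{eq:JG}
\bbE\min\big(1,J_N/G_N^2\big)\le Ce^{-cN}.
\end{equation}
The constants can be chosen uniformly in a neighborhood of $v$. Indeed, the
functions $N^{-1}\bbE\log Z(A)$ are Lipschitz in $v$, uniformly in $N$ and $A$.

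\begin{lemma}\label{lem:meet}
For $1\le a\le b\le N$, and locally uniformly in $v\in\cL$,
\[
\bbE\,\bP_{N,\go}^{\otimes2}(\text{no common node in }[a,b])\le Ce^{-c(b-a)} .
\]
\end{lemma}

\begin{proof}
Let $\mathcal T$ consist of $0$, $N$ and the common nodes of the two walks. Fix
$s<t$, and condition on the letters of both walks outside $(s,t]$. Suppose that
these letters are compatible with $s$ and $t$ being consecutive in $\mathcal T$.
Then inserting any two links of the appropriate directions gives two self-avoiding
walks from the origin. These completions have total weight $G_{s,t}^2$. On the
other hand, if $s$ and $t$ are consecutive in $\mathcal T$, the two subwords on
$(s,t]$ have no common node. Indeed, a node of such a subword is a node of the
whole walk. Therefore
\[
\bP_{N,\go}^{\otimes2}(s,t\text{ are consecutive in }\mathcal T)
\le\min\big(1,J_{s,t}/G_{s,t}^2\big).
\]
Apply \eqref{eq:JG} and sum over $s\le a$ and $t\ge b$.
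\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:decay}]
The covariance of $\Phi$ and $\Psi$ equals
$\bE_{N,\go}^{\otimes2}[\Phi(S)(\Psi(S)-\Psi(S'))]$. If there is a common node in
$[a,b]$, exchange the parts of $S$ and $S'$ after the first one. If the two walks
cross that node in opposite directions, also reflect both parts horizontally. This
involution preserves the total energy and the common nodes, and it changes the
sign of the integrand. Hence
\begin{equation}\label{eq:cov}
\begin{split}
&\big|\bE_{N,\go}(\Phi\Psi)-\bE_{N,\go}(\Phi)\bE_{N,\go}(\Psi)\big|\\
&\qquad\le2\|\Phi\|_\infty\|\Psi\|_\infty\,
\bP_{N,\go}^{\otimes2}(\text{no common node in }[a,b]),
\end{split}
\end{equation}
and Lemma~\ref{lem:meet} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
A partial derivative of order $k$ of $\log Z_N$ has the form
\[
\sum_{1\le n_1,\dots,n_k\le N}\zeta^1_{n_1}\cdots\zeta^k_{n_k}\,
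\bE_{N,\go}\big(O^1_{n_1};\dots;O^k_{n_k}\big).
\]
Here each $\zeta^i$ is $1$, $\go$ or $\tgo$, each $O^i$ is $\sigma$ or $\delta$,
and the last factor is a joint cumulant. Let $[a,b]$ be the largest gap between
the ordered times $n_i$. The cumulant is a polynomial in moments of modulus at
most one. It vanishes if every moment is replaced by the product of the moment of
its factors at times $\le a$ and the moment of its factors at times $\ge b$. If
$a<b$, the cumulant is therefore at most $C_k$ times the probability in
\eqref{eq:cov}. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:meet}, the
expected modulus of each term is at most
\[
C_k\exp\big(-c\,(\max_in_i-\min_in_i)/k\big).
\]
This bound also holds when all the $n_i$ coincide. So every derivative of
$N^{-1}\bbE\log Z_N$ is bounded uniformly in $N$, locally uniformly in $\cL$. The
Arzel\`a--Ascoli theorem gives $f\in C^\infty(\cL)$.
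\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:path}(1)]
If one walk has no node in $[a,b]$, then the pair has no common node there. So the
first bound follows from Lemma~\ref{lem:meet}. Nodes lie in distinct columns
between $0$ and $X_N$. So the second bound follows from
Proposition~\ref{pr:gap}(1) and Lemma~\ref{lem:conc}.
\end{proof}

\section{Sub-ballisticity along the interface}\label{sec:sub}

In this section $d\ge3$ and $v$ is arbitrary. The transformation used below leaves
every height unchanged, so it has no energy cost.

\begin{proposition}\label{pr:sub}
For every $\eps>0$, the words of $W_N$ with $\max_n|X_n-X_0|\ge\eps N$ are
negligible.
\end{proposition}

By Lemma~\ref{lem:conc}, this implies Theorem~\ref{th:path}(2).

\begin{proof}
Suppose not, and take a typical sequence on these words, with local limit $\nu$.
For all $m$ and $n\le N$, a telescopic sum gives
\[
m|X_n-X_0|\le\sum_{t=0}^{N-m}|X_{t+m}-X_t|+2m^2 .
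\]
So the $\nu$-expectation of $|X_m-X_0|$ is at least $\eps m$ for every $m$. Hence
$\nu(u_1\ne0)>0$.

\smallskip\noindent\emph{Step 1: a symmetry that changes the velocity.}
We choose two linear forms $\ell,g$ and a lattice isometry $R$ as follows.
\begin{itemize}
\item If $\nu(u_1\ne0,\,u_2\ne0)>0$, let $\ell(x)=\pm x_1$ and $g(x)=\pm x_2$, and
let $R$ change the sign of $x_2$.
\item Otherwise let $\ell(x)=\pm(x_1+x_2)$ and $g(x)=\pm(x_1-x_2)$, and let $R$
exchange $x_1$ and $x_2$.
\end{itemize}
The signs are chosen so that the invariant event
$\mathsf E=\{\ell(u)>0,\ g(u)>0\}$ has positive probability. In both cases
$\ell\circ R=\ell$ and $g\circ R=-g$. Since $d\ge3$, the map $R$ preserves heights.
Let $e$ be a horizontal unit step with $\ell(e)=1$. Records refer to $\ell$.

\smallskip\noindent\emph{Step 2: a set of words that $\nu$ charges.}
Call a time $t$ \emph{good} if there are a past record in $[t-M,t]$ and a future
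record in $[t,t+M]$. Fix $M$ such that $0$ is good with probability at least
$15/16$ under $\nu(\cdot\,|\,\mathsf E)$. Next fix $\theta>0$ and then $\eta>0$
such that, for all $L$,
\begin{equation}\label{eq:param}
\frac1{2\theta}\ge\exp(2)\,(2d)^{2M},\qquad
\sum_{i\le\eta L}\binom Li2^i\le\exp(\theta L/2).
\end{equation}
Call a block of $m$ steps \emph{fast} if $g(S)$ increases by more than $4M$ across
it. Fix $m>2M$ such that a given block is fast with probability at least
$1-\eta/4$ under $\nu(\cdot\,|\,\mathsf E)$.

For $N=Lm$, cut the words of $W_N$ into $L$ blocks of length $m$. Let $D_N$ be the
set of words for which at least $L/2$ of the times $m,2m,\dots,(L-1)m$ are good
and at most $\eta L$ blocks are not fast. For other $N$ let $D_N$ be empty. By
Markov's inequality, $\nu(D_{Lm})\ge\nu(\mathsf E)/2$ for $L\ge4$. In view of
Lemma~\ref{lem:typ}(2), it remains to show that $D_N$ is negligible.

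\smallskip\noindent\emph{Step 3: straightening and reflecting.}
Let $w\in D_N$ and let $I=\{t_1<\dots<t_k\}$ be a set of
$k=\lfloor\theta L\rfloor$ good multiples of $m$ in $(0,N)$. There are at least
$(2\theta)^{-k}$ choices for $I$. For each $t\in I$, take the last past record
$i\le t$ and the first future record $j\ge t$. Replace every horizontal step in
$(i,j]$ by $e$, and keep the vertical steps. The intervals $[i,j]$ are disjoint
because $m>2M$. Then apply $R$ to all steps in $(t_1,t_2]$, $(t_3,t_4]$, and so
on, with the convention $t_{k+1}=N$. Call the result $w^I$.

The heights have not changed, so $H_N(w^I)=H_N(w)$. We check that $w^I$ is
self-avoiding. On a straightened interval $[i,j]$, every horizontal step increases
$\ell$ by one, and two consecutive vertical steps are never opposite. So this part
is self-avoiding and $\ell$ is nondecreasing along it. Each remaining part is an
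isometric copy of a part of $w$, with the same increments of $\ell$. By the record
property, all points before time $i$ have $\ell<\ell(S_i)$, and all points after
time $j$ have $\ell>\ell(S_j)$. Hence $w^I\in W_N$.

\smallskip\noindent\emph{Step 4: counting preimages.}
Straightening alters at most $2M$ steps of a block, so it changes the increment of
$g$ across the block by at most $4M$. For a fast block, the sign of this increment
in $w^I$ therefore tells whether the block was reflected. Suppose that we are
given $w^I$, the list of blocks that are not fast in $w$, and which of those were
reflected. Then we know all reflected blocks, and hence $I$. To recover $w$ it is
then enough to know its $2M$ steps around each point of $I$. By \eqref{eq:param},
each word is the image of at most $\exp(\theta L/2)(2d)^{2Mk}$ pairs $(w,I)$, and
\[
Z(D_N)\le(2\theta)^k(2d)^{2Mk}\exp(\theta L/2)\,\oZ_N
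\le\exp(-\theta L)\,\oZ_N
\]
for large $L$. So $D_N$ is negligible.
\end{proof}

\section{Finite-size corrections}

Set $\Delta_N=\bbE\log\oZ_N-\bbE\log B_N$. By \eqref{eq:sandwich},
Theorem~\ref{th:fs} follows from the next statement.

\begin{proposition}\label{pr:fs}
If $d=2$ and $v\in\cL$, then $\Delta_N=O(1)$. If $d\ge3$, then
$\Delta_N=o(\sqrt N)$ for every $v$.
\end{proposition}

\begin{proof}
Let $d=2$, and let $F_N$ be the weight of the admissible words without nodes.
Decomposing at the first and the last node gives
\[
\oZ_N\le F_{0,N}+2\sum_{0<s\le t<N}F_{0,s}\,G_{s,t}\,F_{t,N}.
\]
Since $G_{0,s}G_{s,t}G_{t,N}\le G_N\le B_N$, it follows that
\[
\frac{\oZ_N}{B_N}\le2\Big(1+\sum_{s=1}^{N}\frac{F_{0,s}}{G_{0,s}}\Big)
\Big(1+\sum_{t=0}^{N-1}\frac{F_{t,N}}{G_{t,N}}\Big).
\]
Hence $\Delta_N\le\log2+2\sum_{n\ge1}\bbE\log(1+F_n/G_n)$. The series converges by
Proposition~\ref{pr:gap}(1) and Lemma~\ref{lem:conc}.

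Let $d\ge3$, and let $A_N$ be the set of bridges with span at least $\eps N$. By
\eqref{eq:HW},
\[
\Delta_N\le\bbE\,\Theta_N+4\sqrt{\eps N}
+\bbE\log\Big(1+e^{4\sqrt N}\,\frac{Z(A_N)}{B_N}\Big).
\]
The last term tends to zero by Proposition~\ref{pr:sub} and Lemma~\ref{lem:conc}.
Since $\eps$ is arbitrary, $\Delta_N=o(\sqrt N)$.
\end{proof}

\section{Differentiability of the free energy}\label{sec:diff}

The idea is the following. Suppose that two phases coexist. By
Proposition~\ref{pr:fs}, neither of them can gain an amount of order $\sqrt N$ from
the fluctuations of the charges. So they respond in the same way to a change of
one charge, and this forces them to have the same order parameter.

\begin{proof}[Proof of Theorem~\ref{th:C1}]
We prove (1). Let $\mathbf e\in\R^4$ be the coordinate vector of $\gl$ or of $h$,
and let $a_-\le a_+$ be the left and right derivatives of
$t\mapsto f(v+t\mathbf e)$ at $0$. Set $v_\pm=v\pm\mathbf e/\sqrt N$, and write
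$\gl_\pm,h_\pm$ for the first two coordinates of $v_\pm$.

\smallskip\noindent\emph{Step 1: the two phases have the same fluctuations.}
Define
\[
\psi_N^\pm=\pm\frac{\log\oZ_N(v_\pm)-\log\oZ_N(v)}{\sqrt N}.
\]
Apply the second inequality of \eqref{eq:sandwich} at $v_+$. At $v$, apply
Proposition~\ref{pr:fs}, which gives $\bbE\log\oZ_N(v)\le Nf(v)+o(\sqrt N)$. We
get
\[
\bbE\,\psi_N^+\ge\sqrt N\,\big(f(v_+)-f(v)\big)-o(1)\ge a_+-o(1).
\]
On the other hand, for fixed $\eps>0$ and $N\ge\eps^{-2}$, convexity gives
\[
\psi_N^+\le\frac{\log\oZ_N(v+\eps\mathbf e)-\log\oZ_N(v)}{\eps N}.
\]
The right-hand side converges in $L^1$ to $(f(v+\eps\mathbf e)-f(v))/\eps$. Letting
$\eps\to0$ we get $\bbE(\psi_N^+-a_+)_+\to0$, and so $\psi_N^+\to a_+$ in $L^1$.
Since $|\psi^+_N|\le N^{-1}\sum_{n\le N}\xi_n$ is bounded in $L^4$, the convergence
holds in $L^2$. In the same way $\psi_N^-\to a_-$ in $L^2$. Therefore
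\begin{equation}\label{eq:var}
\Var(\mathcal D_N)=o(N),\qquad\text{where }\
\mathcal D_N=\log\oZ_N(v_+)-\log\oZ_N(v_-).
\end{equation}

\smallskip\noindent\emph{Step 2: response to a single charge.}
Consider the Gibbs measure on $W_N$ at $v_\pm$, with the term
$(\gl_\pm\go_n+h_\pm)\sigma_n$ deleted from the energy. Let $p_n^\pm$ be the law of
$\sigma_n$ under this measure. It is a random probability vector on $\{-1,0,1\}$,
independent of $\go_n$. Set
\[
\Lambda(p,z)=\log\sum_{s}p(s)\,e^{sz},\qquad
\Lambda_N^\pm(z)=\frac1N\sum_{n=1}^N\bbE\,\Lambda(p_n^\pm,z).
\]
Then $\log\oZ_N(v_\pm)-\Lambda(p_n^\pm,\gl_\pm\go_n+h_\pm)$ does not depend on
$\go_n$. The variables $\bbE[\mathcal D_N\,|\,\go_n]-\bbE\mathcal D_N$ are
orthogonal projections of $\mathcal D_N$ on mutually orthogonal subspaces. So
their variances add up to at most $\Var(\mathcal D_N)$. Averaging over $n$, and
using the convexity of the variance and \eqref{eq:var}, we get
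\begin{equation}\label{eq:bessel}
\Var\Big(\Lambda_N^+(\gl_+\go_1+h_+)-\Lambda_N^-(\gl_-\go_1+h_-)\Big)
\le\frac1N\Var(\mathcal D_N)\longrightarrow0 .
\end{equation}

In the strip $|\mathrm{Im}\,z|<1$, the real part of $\sum_sp(s)e^{sz}$ is at least
$\cos(1)\,e^{-|\mathrm{Re}\,z|}$. Hence $\Lambda(p,\cdot)$ is holomorphic there,
with $|\Lambda(p,z)|\le|\mathrm{Re}\,z|+C$ uniformly in $p$. By Montel's theorem,
along a subsequence $\Lambda_N^\pm$ converges locally uniformly to a holomorphic
function $\Lambda^\pm$. By \eqref{eq:bessel} and dominated convergence,
$\Lambda^+-\Lambda^-$ is constant on the support of $\gl\go_1+h$. Since $\gl\ne0$,
this support has an accumulation point. So $\Lambda^+-\Lambda^-$ is constant in
the strip, and $(\Lambda^+)'=(\Lambda^-)'$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $\zeta=\go_1$ if $\mathbf e$ is the direction of $\gl$, and let $\zeta=1$
otherwise. Then
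\[
m_N^\pm:=\frac1N\,\partial_{\mathbf e}\,\bbE\log\oZ_N(v_\pm)
=\bbE\Big[\zeta\,(\Lambda_N^\pm)'(\gl_\pm\go_1+h_\pm)\Big].
\]
We have $|(\Lambda_N^\pm)'|\le1$ on $\R$, so Step~2 gives $m_N^+-m_N^-\to0$ along
the subsequence. By convexity, $m_N^+\ge\bbE\,\psi_N^+\to a_+$ and
$m_N^-\le\bbE\,\psi_N^-\to a_-$. Hence $a_+=a_-$.

The proof of (2) is the same, with $(\tgl,\tilde h,\tgo_n,\delta_n)$ in place of
$(\gl,h,\go_n,\sigma_n)$. Finally, a convex function whose partial derivatives
exist at all points of an open set is $C^1$ on that set.
\end{proof}

\section{A central limit theorem}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
The bound $\Var(\log Z_N)\le CN$ follows from \eqref{eq:conc}. For the lower bound,
let $p_n\in[0,1]$ be the probability of a contact at time $n$ under $\bP_{N,\go}$
with the term $(\tgl\tgo_n+\tilde h)\delta_n$ deleted. It is independent of
$\tgo_n$. With $z=\tgl\tgo_1+\tilde h$, set
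\[
\chi(p)=\bbE\big[\tgo_1\log(1-p+pe^z)\big],\qquad
\chi_0(p)=\bbE\Big[\frac{pe^z}{1-p+pe^z}\Big].
\]
Then $\bbE[\tgo_n\log Z_N]=\bbE\chi(p_n)$ and
$\bbE\,\bE_{N,\go}(\delta_n)=\bbE\chi_0(p_n)$. Both functions are continuous on
$[0,1]$ and $\chi_0(0)=0$. For $p>0$, $\chi(p)$ is nonzero and has the sign of
$\tgl$. So for every $\eps>0$ we have $\chi_0\le\eps+C_\eps|\chi|$.

By Lemma~\ref{lem:conc}, every subsequence of the laws $\bbE\,\bP_{N,\go}$ has a
typical subsequence. Since $v\in\cL$, Lemma~\ref{lem:typ}(2) shows that its local
limit has contacts. Hence $\liminf_NN^{-1}\sum_n\bbE\chi_0(p_n)>0$, and so
$\liminf_NN^{-1}\sum_n|\bbE\chi(p_n)|>0$. Bessel's inequality now gives
\[
\Var(\log Z_N)\ge\sum_{n=1}^N\big(\bbE\chi(p_n)\big)^2\ge cN
\]
for large $N$.

Cut $(0,N]$ into $k$ intervals $(s,t]$ whose lengths differ by at most one, and let
$\Sigma_N$ be the sum of the independent variables $\log B_{s,t}$. Then
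$\Sigma_N\le\log Z_N\le\sum\log\oZ_{s,t}$. By Proposition~\ref{pr:fs},
$\bbE|\log Z_N-\Sigma_N|=o(\sqrt N)$ for fixed $k$. The same then holds if
$k=k_N\to\infty$ slowly enough. By \eqref{eq:conc}, each summand has centered
fourth moment at most $C(N/k)^2$. After centering and division by $\sqrt N$, both
$\log Z_N$ and $\Sigma_N$ are thus bounded in $L^4$, and their difference tends to
zero in $L^2$. In particular $\Var(\Sigma_N)\sim\Var(\log Z_N)$. Since
$k(N/k)^2=o(N^2)$, Lyapunov's theorem applies to $\Sigma_N$.
\end{proof}

\appendix
\section{Unfolding at fixed length and fixed heights}

We use one external result on self-avoiding walks \cite[Theorem~1.1]{DH}: for
$d\ge2$ and $\eps>0$ there is $c>0$ such that, for every $n$, at most
$e^{-cn}\cc_n$ of the $n$-step self-avoiding walks from the origin satisfy
$\max_k\|S_k\|\ge\eps n$.

\begin{lemma}\label{lem:unfold}
For all $d\ge2$ and $v\in\R^4$, the bound \eqref{eq:HW} holds.
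\end{lemma}

\begin{proof}
\emph{Step 1: unfolding.} We recall the construction of \cite{HW} in a form that
adds no step. If $X_n<\max_kX_k$, take the last time at which the maximum is
attained. Reflect the rest of the walk in the hyperplane $\{x_1=\max_kX_k\}$, and
repeat until the endpoint is a maximum. Each reflection preserves self-avoidance.
The successive increases of the maximum form a strictly decreasing sequence of
positive integers, and this sequence and the final walk determine the initial one.
Then treat the beginning of the walk and the minimum in the same way.

The result satisfies $X_0\le X_k\le X_n$ for all $k$, and the other coordinates are
unchanged. If $X_n-X_0=T$, each of the two sequences has sum at most $T$. The
number of such sequences is at most
$\inf_{s>0}e^{sT}\prod_{k\ge1}(1+e^{-sk})\le e^{2\sqrt T}$. So an unfolded walk has
at most $e^{4\sqrt T}$ preimages, up to translation.

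\smallskip\noindent\emph{Step 2: arches.} For $m\ge4$, let $\mathsf a_m$ be the
number of $m$-step bridges from the origin with $\sigma_1=\sigma_m=0$ and
$\sigma_k=1$ for $1<k<m$. We claim that
\begin{equation}\label{eq:arch}
\kappa_N:=\max_{4\le m\le N}\log(\cc_m/\mathsf a_m)=o(\sqrt N).
\end{equation}
Let $\mathsf u_n$ count the $n$-step self-avoiding walks from the origin with
$0\le X_k\le X_n$ and $0\le Y_k\le Y_n$ for all $k$. Unfold first in the vertical
direction and then in the first direction. The result of \cite{DH} gives
\[
\cc_n\le e^{8\sqrt{\eps n}}\,\mathsf u_n+e^{8\sqrt n-cn}\,\cc_n ,
\]
so $\log(\cc_n/\mathsf u_n)=o(\sqrt n)$. Take two such walks with the same final
height, and concatenate the following pieces: a step to the right, a step up, the
first walk, one or two steps to the right, the second walk with its vertical steps
reversed, and a step down. By the Cauchy--Schwarz inequality,
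$\mathsf a_m\ge\mathsf u_n^2/(n+1)$ for $m\in\{2n+4,2n+5\}$. Since
$\cc_m\le C\cc_n^2$, this proves \eqref{eq:arch}.

\smallskip\noindent\emph{Step 3: conclusion.} Let $\Gamma_{s,t}$ be the weight of
the admissible words without contacts on $(s,t]$, and let
$\xi_N^*=\max_{n\le N}\xi_n$. If $t-s\ge4$, compare these words with arches and
with their mirror images in the interface. Otherwise compare them with the straight
bridge. In both cases
\begin{equation}\label{eq:Gamma}
\Gamma_{s,t}\le e^{\kappa_N+C\xi_N^*}B_{s,t},\qquad 0\le s\le t\le N .
\end{equation}
Now take a word of $W_N$ with first contact $i$ and last contact $j$. Unfold the
walk on $[i,j]$, and replace step $i$ by a step to the right. This gives a bridge
on $(i-1,j]$ with the same energy. By Step~1,
\[
\oZ_N\le\Gamma_{0,N}+2d\sum_{1\le i\le j\le N}\Gamma_{0,i-1}
\Big(\sum_{w\text{ bridge on }(i-1,j]}e^{4\sqrt{T(w)}+H_{i-1,j}(w)}\Big)
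\Gamma_{j,N}.
\]
Insert \eqref{eq:Gamma} and concatenate the three bridges, which can only increase
the span. We obtain \eqref{eq:HW} with
$\Theta_N=2\kappa_N+C\xi_N^*+C\log(N+1)$. Since $\bbE\,\xi_N^*=O(\log N)$, the
proof is complete.
\end{proof}

\end{document}
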